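# Polynomial-time Computation beyond Bottom-up Inference

Claude

*Autonomous unpublished manuscript*

**Abstract**

Givan and McAllester conjectured that every rule set with a polynomial-time inference relation has a local conservative extension. We study a much weaker form of this conjecture, in which the extension may create new objects, reason with equality, and skip any inference for which a witness already exists. Such rule sets are known to express, with terminating evaluation, every decidable query closed under homomorphisms. We show that the polynomial-time analogue is false. First, there is a tractable rule set for which every such extension, evaluated in rounds, creates $n^{\Omega(\log n)}$ objects. Hence neither the standard chase nor the datalog-first chase, when polynomially bounded, captures the homomorphism-closed polynomial-time queries. Second, any rule set that compares the size of a clique with the length of a path has universal models only of size $2^{\Omega(n^{1/3})}$. This bound applies to every evaluation order. Neither result uses a complexity assumption.

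**Keywords:** Descriptive Complexity Theory, Deductive Databases, Existential Rules, The Chase

## 1. Introduction

Can every tractable inference relation be computed by forward chaining? Givan and McAllester gave evidence that it can [Givan and McAllester, 2000]. They proved that every polynomial-time predicate on terms is defined by a *local* rule set, one whose proofs need only the terms of the query. They conjectured that every rule set with a polynomial-time inference relation has a local conservative extension.

Taken literally, the conjecture asks too much. On a database of constants a local rule set is a datalog program, and datalog misses some polynomial-time queries closed under homomorphisms [Afrati et al., 1995], [Feder and Vardi, 1998]. Lemma 5 below turns any such query into a tractable rule set. This objection, however, applies only to procedures that never create a new object.

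Deductive database systems do create objects. They evaluate *existential rules* such as

$$\mathtt{Person}(x)\Rightarrow \exists y\ \mathtt{Mother}(x,y)\wedge \mathtt{Person}(y) \tag{1}$$

by a bottom-up procedure called the chase. If every rule instance creates its own witness, and evaluation always terminates, then nothing is gained over datalog [Marnette, 2009], [Zhang et al., 2015]. The *standard* chase creates a witness only when none exists, and this makes a great difference. Krötzsch, Marx and Rudolph showed that it reaches queries outside datalog, including polynomial-time ones [Krötzsch et al., 2019]. Rule sets with a terminating standard chase in fact express *every* decidable query closed under homomorphisms [Bourgaux et al., 2021]. So forward chaining accounts for all decidable queries of this kind, and one may hope that polynomially bounded forward chaining accounts for the tractable ones.

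Our first theorem shows that it does not. The counterexample asks whether a polynomial of a given degree can vanish on a given set of vectors without vanishing at the origin. The lower bound holds for every evaluation that proceeds in rounds, however cleverly it selects the witnesses to create within a round. The proof shows that, on a vector space, a small run can be rearranged so that each object depends on only a few vectors.

Our second theorem removes all assumptions on the evaluation procedure. It gives an exponential lower bound on every universal model of a rule set that can compare a clique with a path. If disequality of database constants is built in, this comparison is a logspace query. Without disequality it is an instance of a gap problem that semidefinite programming solves in polynomial time. For rules without disequality we do not obtain an exact polynomial-time query that defeats all evaluation orders.

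Both proofs use the method of supports, developed for choiceless computation in [Blass et al., 1999] and applied to vector spaces in [Rossman, 2010]. Choiceless polynomial time with counting was recently separated from *P* [OpenAI, 2026]. These lower bounds do not apply directly to the chase, which does make choices: of several equivalent rule instances it fires one and skips the rest. A symmetry of the database then extends to the derived objects only after redundant objects are removed, and the extension is not unique. The extensions need not fit together into a group action. Nonsplit extensions of alternating groups already act on sets of quadratic size [Guralnick and Liebeck, 2019]. Lemmas 8, 9 and 12 deal with this difficulty.

## 2. BASIC TERMINOLOGY

A *structure* is a set of elements with a set of atomic facts about them. We write $X\subseteq Y$ if $Y$ has all the elements and facts of $X$. A *homomorphism* is a map that preserves facts. It is *over* $X$ if it fixes every element of $X$. A *database* is a finite set of facts in a fixed input signature. A *query* is a class of databases. It is *closed under homomorphisms* if it contains every database into which one of its members maps. Logarithms are to base 2.

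**Definition 1.** An *existential rule* has the form $\varphi(\bar x)\Rightarrow\exists\bar y\,\psi(\bar x,\bar y)$, where $\varphi$ and $\psi$ are conjunctions of atoms whose arguments are variables, and each variable of $\bar x$ occurs in $\varphi$. It is a *datalog rule* if $\bar y$ is empty. A finite set $R$ of such rules has *width* $k\ge2$ if no rule has more than $k$ variables. We write $D\vdash_R\mathtt{Goal}$ if the proposition $\mathtt{Goal}$ holds in every model of $R$ containing $D$.

Equality needs no separate treatment, since its axioms are datalog rules. A function symbol can be replaced by its graph, with a rule stating that the value is unique.

**Definition 2.** A *trigger* of $X$ is a rule together with a tuple $\bar a$ such that $\varphi(\bar a)$ holds in $X$. A *witness* for it is a tuple $\bar b$ satisfying $\psi(\bar a,\bar b)$. To *fire* the trigger is to create fresh elements $\bar b$ and add the facts $\psi(\bar a,\bar b)$. A *round* consists of a set $E\subseteq R$ and a set $F\subseteq R$ of datalog rules. Given a round, $\mathrm{Step}(X)$ is obtained by firing all triggers of $X$ with rules in $E$ and then closing under $F$.

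**Lemma 1:** Let $h:X\to Z$ be a homomorphism, where $Z$ is closed under $F$. An extension of $h$ to $\mathrm{Step}(X)$ is a homomorphism if and only if it sends the tuple created by each trigger $\tau$ to a witness for $h(\tau)$.

**Proof:** The condition says that the facts added by firing are preserved. The remaining facts follow from these and the facts of $X$ by $F$. ❑

Thus witnesses can be chosen independently for different triggers. In particular, every homomorphism $h:X\to X'$ extends to $h^*:\mathrm{Step}(X)\to\mathrm{Step}(X')$, which sends the tuple created by $\tau$ to the tuple created by $h(\tau)$.

**Definition 3.** A *run* on $D$ is a sequence of finite structures $D=Y_0\subseteq Y_1\subseteq\cdots$, with a round for each $t$, such that there are homomorphisms over $Y_t$ in both directions between $Y_{t+1}$ and $\mathrm{Step}(Y_t)$.

For example, one may examine the triggers of $Y_t$ in any order and fire those that still lack a witness. This is the breadth-first standard chase. Closing under the datalog rules at the start and after each firing gives the breadth-first *datalog-first* chase. By Lemma 1 both are runs. Both derive $\mathtt{Goal}$ whenever it is entailed. Rounds that apply one rule at a time are also allowed.

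**Lemma 2:** (Cores; see [Hell and Nešetřil, 1992]) If $X\subseteq Z$ are finite, then there is a retraction of $Z$ onto an induced substructure $C\supseteq X$ such that every endomorphism of $C$ that permutes the elements of $X$ is an automorphism.

**Proof:** Take an endomorphism of $Z$ over $X$ with smallest image $C$. Some power of it is a retraction onto $C$. By minimality, every endomorphism of $C$ over $X$ is bijective, and hence an automorphism. An endomorphism that permutes $X$ has a power that is over $X$. ❑

We call such a $C$ a *core of $Z$ over $X$*.

**Definition 4.** A run $X_0,X_1,\ldots$ is *minimal* if each $X_{t+1}$ is a core of $\mathrm{Step}(X_t)$ over $X_t$.

**Lemma 3:** Let $(Y_t)$ be a run on $D$ and let $(X_t)$ be any minimal run on $D$ with the same rounds. Then $|X_t|\le|Y_t|$, and $X_t$ contains $\mathtt{Goal}$ if $Y_t$ does.

**Proof:** We construct homomorphisms $i:X_t\to Y_t$ and $r:Y_t\to X_t$ with $ri$ the identity. Given these for $t$, the maps $i^*$ and $r^*$ yield extensions $i':X_{t+1}\to Y_{t+1}$ and $r':Y_{t+1}\to X_{t+1}$. The map $r'i'$ is over $X_t$, so it is an automorphism. Replace $r'$ by $(r'i')^{-1}r'$. ❑

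**Definition 5.** A *universal model* of $D$ is a model of $R$ that contains $D$ and has a homomorphism over $D$ into every model of $R$ containing $D$.

Every terminating chase produces a universal model, whatever its order of evaluation, and even if it deletes redundant elements [Deutsch et al., 2008].

## 3. A TRACTABLE RULE SET THAT MEASURES DIMENSION

Our input predicates are $\mathtt{Sum}$, $\mathtt{Mark}$, $\mathtt{First}$, $\mathtt{Next}$ and $\mathtt{Last}$. Let $V(D)$ be the vector space over $\mathbb F_2$ generated by the elements of $D$, subject to a relation $x+y=z$ for each fact $\mathtt{Sum}(x,y,z)$. A vector is *marked* if it is the image of some $x$ with $\mathtt{Mark}(x)$.

**Definition 6.** Let $\delta(D)$ be the least degree of a polynomial function on $V(D)$ that is $1$ at the origin and $0$ at every marked vector. Let $\ell(D)$ be the least length of a $\mathtt{Next}$-walk from a $\mathtt{First}$ element to a $\mathtt{Last}$ element. Each value is $\infty$ if no such object exists. The *degree query* holds of $D$ if $\ell(D)<\delta(D)$.

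Let $D_{d,\ell}$ consist of the vectors of $\mathbb F_2^d$, with all facts $\mathtt{Sum}(u,v,u+v)$ and all nonzero vectors marked, together with a disjoint path of length $\ell$ from a $\mathtt{First}$ element to a $\mathtt{Last}$ element.

**Lemma 4:** The degree query is closed under homomorphisms and is polynomial-time decidable. It holds of $D_{d,\ell}$ if and only if $\ell<d$.

**Proof:** A homomorphism $D\to D'$ induces a linear map that sends marked vectors to marked vectors. Composing a polynomial with this map does not raise its degree, so $\delta(D)\le\delta(D')$. Also $\ell(D')\le\ell(D)$.

For the algorithm, compute $\ell(D)$, and compute coordinates for $V(D)$ by Gaussian elimination. The cases where $\ell(D)=\infty$ or the origin is marked are immediate. Otherwise let $A$ consist of the origin and the marked vectors. Let $P_j$ be the space of restrictions to $A$ of polynomials of degree at most $j$. Its dimension is at most $|D|+1$. The space $P_{j+1}$ is spanned by a basis of $P_j$ and the products of that basis with the coordinate functions. So we can compute $P_{\ell(D)}$ in polynomial time, as in [Möller and Buchberger, 1982]. The query holds exactly when this space does not contain the indicator function of the origin.

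Finally, $V(D_{d,\ell})=\mathbb F_2^d$. The only eligible function is $\prod_i(1+x_i)$, which has degree $d$. ❑

We now put this query in the setting of the conjecture. Call a finite set of Horn clauses, with function symbols allowed, *tractable* if entailment of a ground atom from an arbitrary finite set of ground atoms is polynomial-time decidable.

**Lemma 5:** For every polynomial-time query $Q$ closed under homomorphisms there is a tractable rule set $R_0$ such that a database entails $\mathtt{Goal}$ under $R_0$ if and only if it belongs to $Q$.

**Proof:** A rule is *superficial* if each term of its conclusion occurs in an antecedent. Theorem 1 of [Givan and McAllester, 2000] states that, for each polynomial-time predicate on terms over a finite signature, there are superficial rules deriving $\mathtt{Accept}$ from $\mathtt{Input}(e)$ exactly when the predicate holds of $e$. Apply this to lists $e$ of items $p(i_1,\ldots,i_r)$ that describe a member of $Q$. Here $p$ names an input predicate $P$, and the $i_j$ are numerals.

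Add superficial rules that derive $\mathtt M(u)$ for each subterm $u$ of $w$ from $\mathtt{Cert}(w)$, and add the following.

$$\begin{aligned}
&\mathtt{Cert}(\mathit{pair}(e,a)),\ \mathtt M(0)\Rightarrow \mathtt{At}(0,a)\\
&\mathtt{At}(i,\mathit{cons}(x,l)),\ \mathtt M(s(i))\Rightarrow\mathtt{At}(s(i),l)\\
&\mathtt M(p(\bar\imath)),\ \textstyle\bigwedge_j\mathtt{At}(i_j,\mathit{cons}(x_j,l_j)),\ P(\bar x)\Rightarrow\mathtt{Ok}(p(\bar\imath))\\
&\mathtt M(\mathit{nil})\Rightarrow\mathtt{All}(\mathit{nil})\\
&\mathtt M(\mathit{cons}(f,l)),\ \mathtt{Ok}(f),\ \mathtt{All}(l)\Rightarrow\mathtt{All}(\mathit{cons}(f,l))\\
&\mathtt{Cert}(\mathit{pair}(e,a)),\ \mathtt{All}(e)\Rightarrow\mathtt{Input}(e)
\end{aligned}\tag{2}$$

These rules accept $\mathit{pair}(e,a)$ exactly when $e$ describes a member of $Q$ and the list $a$ gives a homomorphism from it into the input facts.

Following Section 7 of the same paper, give every non-input predicate an extra first argument $w$, shared throughout each rule. Add $\Rightarrow\mathtt{Cert}(w,w)$ and $\mathtt{Accept}(w)\Rightarrow\mathtt{Goal}$. Call the result $R_0$. Since $Q$ is closed under homomorphisms, $R_0$ is correct on databases.

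Now let $\Sigma$ be any finite set of ground atoms. For fixed $w$, the consequences with first argument $w$ mention only subterms of $w$ and $\Sigma$, so they can be computed in polynomial time. If $w$ does not occur in $\Sigma$, they depend only on the input facts of $\Sigma$. Hence $\mathtt{Goal}$ follows exactly when it is in $\Sigma$, or the input facts of $\Sigma$ form a member of $Q$, or $\mathtt{Accept}(w)$ follows for some $w$ occurring in $\Sigma$. Each condition can be tested in polynomial time. ❑

## 4. EVALUATION IN ROUNDS DOES NOT CHARACTERIZE P

**Theorem 1:** (Run Size Theorem) Let $R$ have width $k$, let $d\ge2$, and suppose that $D_{d-1,d-1}\nvdash_R\mathtt{Goal}$. Then in every run of $R$ on $D_{d,d-1}$, any stage containing $\mathtt{Goal}$ has more than $2^{d^2/(8k^2)}$ elements.

The database $D_{d,d-1}$ has $2^d+d$ elements. Lemmas 4 and 5 therefore give the following.

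**Corollary 1:** There is a tractable rule set $R_0$ with the following property. Let $R$ be any finite set of existential rules that entails $\mathtt{Goal}$ from the same databases as $R_0$. Then for infinitely many $n$ there is a database with $n$ elements that entails $\mathtt{Goal}$, but on which every run of $R$ needs $n^{\Omega(\log n)}$ elements to derive it. In particular, no polynomial bounds the standard chase sequences of $R$, or its datalog-first chase sequences.

The rest of this section proves the theorem. We rearrange a small run until each inference involves only a proper subspace of $V=\mathbb F_2^d$, and then replay it in dimension $d-1$.

Consider a minimal run on $D_{d,d-1}$. We attach two subspaces to each element. The first records how the element was made.

**Definition 7.** For a vector $v$, let $\mathrm{dep}(v)$ be its span. For a path element $x$, let $\mathrm{dep}(x)=0$. If $x$ is created by a trigger with entries $a_1,\ldots,a_j$, let $\mathrm{dep}(x)=\sum_i\mathrm{dep}(a_i)$.

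Let $G_0=\mathrm{GL}(V)$, acting on $X_0$ and fixing the path. Let $G_{t+1}$ be the group of automorphisms of $X_{t+1}$ that extend a member of $G_t$. Each member of $G_t$ is a *lift* of some $g\in\mathrm{GL}(V)$.

**Lemma 6:** Every member of $G_t$ extends to a member of $G_{t+1}$. If $g$ fixes a subspace $U$ pointwise, then $g$ has a lift in $G_t$ fixing every $x\in X_t$ with $\mathrm{dep}(x)\subseteq U$.

**Proof:** Let $e$ retract $\mathrm{Step}(X_t)$ onto $X_{t+1}$, and let $\alpha\in G_t$. The restriction of $e\alpha^*$ to $X_{t+1}$ extends $\alpha$, so it is an automorphism by Lemma 2. If $\alpha$ fixes the entries of a trigger, this automorphism fixes the elements of $X_{t+1}$ created by that trigger. The second claim follows by induction. ❑

The second subspace records which symmetries can fix an element.

**Definition 8.** Let $o$ be an element or a subset of $X_t$. A subspace $U$ *supports* $o$ if every $g$ fixing $U$ pointwise has a lift in $G_t$ that maps $o$ to itself.

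By Lemma 6, the whole space $V$ supports every $o$, and the supports of $o$ do not change at later stages.

**Lemma 7:** Each $o$ has a least support $S(o)$. If $\gamma$ lifts $g$, then $S(\gamma o)=gS(o)$. For an element $x$ we have $S(x)\subseteq\mathrm{dep}(x)$ and $|X_t|\ge2^{j(d-j)}$, where $j=\dim S(x)$.

**Proof:** The maps $g$ with a lift preserving $o$ form a subgroup. Suppose $U$ and $U'$ support $o$. Choose a basis of $V$ containing bases of both. Over $\mathbb F_2$, the pointwise stabilizer of $U\cap U'$ is generated by the elementary maps that add one basis vector to another basis vector lying outside $U\cap U'$. Each such map moves only one basis vector, so it fixes $U$ or $U'$ pointwise. Thus $U\cap U'$ supports $o$.

The second claim follows by conjugation, and the inclusion follows from Lemma 6. Every subspace of dimension $j$ is the least support of some image of $x$, and there are at least $2^{j(d-j)}$ such subspaces. ❑

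So the size of a run controls $S(x)$, whereas replaying the run requires control of $\mathrm{dep}(x)$. A single element can be moved to a more convenient trigger by a symmetry. The next lemma allows different elements to be moved by different symmetries.

Write $X=X_t$, $Z=\mathrm{Step}(X)$ and $C=X_{t+1}$. Let $e:Z\to C$ be a retraction, and let $H$ be the set of homomorphisms $C\to Z$ over $X$.

**Lemma 8:** (Block Lemma) The elements of $C\setminus X$ can be partitioned into *blocks* with the following properties.

1. All elements of a block are created by the same trigger.
2. The group $G_{t+1}$ permutes the blocks.
3. If $h_o\in H$ is given for each block $o$, then some $h\in H$ agrees with each $h_o$ on $o$.

**Proof:** Call $P\subseteq C\setminus X$ *free* if, for all $h,h'\in H$, the map equal to $h$ on $P$ and to $h'$ elsewhere belongs to $H$. Free sets are closed under complement in $C\setminus X$. They are also closed under intersection, by mixing twice. Let the blocks be the minimal nonempty free sets. They form a partition, and property 3 follows by mixing one block at a time.

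For a trigger $\tau$, let $P_\tau$ be the set of elements of $C$ that it creates. Given $h,h'\in H$, the maps $he$ and $h'e$ are endomorphisms of $Z$ over $X$. By Lemma 1, so is the map that uses $he$ on the tuple created by $\tau$ and $h'e$ elsewhere. Its restriction to $C$ shows that $P_\tau$ is free. This gives property 1.

Let $\gamma\in G_{t+1}$ extend $\alpha\in G_t$. The map $h\mapsto\alpha^*h\gamma^{-1}$ is a bijection of $H$, and it turns mixing along $P$ into mixing along $\gamma P$. So $\gamma$ permutes the free sets, which gives property 2. ❑

**Lemma 9:** (Relocation Lemma) Let $Y_0,\ldots,Y_T$ be a run on $D_{d,d-1}$. Put $N=|Y_T|$ and $s=\lfloor 2(\log N)/d\rfloor$, and suppose $(2k+1)s\le d/2$. Let $B\subseteq V$ be a subspace of dimension $(k+1)s$. Then there is a minimal run with the same rounds in which every element satisfies

$$\dim S(x)\le s\qquad\text{and}\qquad \mathrm{dep}(x)\subseteq S(x)+B. \tag{3}$$

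**Proof:** In $X_0$ we have $S(x)=\mathrm{dep}(x)$, and $s\ge2$ because $N\ge2^d$. So (3) holds there. Suppose it holds in $X=X_t$, and provisionally take any core $C$ as the next stage. By Lemma 3, $|C|\le N$.

Let $o$ be a block, created by a trigger $\tau$ with entries $a_1,\ldots,a_j$. Put $U=\sum_iS(a_i)$, so that $\dim U\le ks$. For $x\in o$ we have
$$S(x)\subseteq\mathrm{dep}(x)\subseteq U+B,$$
and the last space has dimension at most $d/2$. Lemma 7 gives $N\ge2^{(d/2)\dim S(x)}$, and therefore $\dim S(x)\le s$. A symmetry that fixes $x$ preserves its block, so $S(o)\subseteq S(x)$.

Modulo $S(o)$, the space $B$ has dimension at least $ks$ and $U$ has dimension at most $ks$. Hence some $g\in\mathrm{GL}(V)$ fixes $S(o)$ pointwise and satisfies $gU\subseteq S(o)+B$. Let $\gamma\in G_{t+1}$ be a lift of $g$ preserving $o$, and let $\alpha$ be its restriction to $X$.

The map $h_o=\alpha^*\gamma^{-1}$ belongs to $H$. It sends $o$ to elements created by $\alpha(\tau)$. By the induction hypothesis, the entries of that trigger satisfy
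$$\mathrm{dep}(\alpha a_i)\subseteq S(\alpha a_i)+B=gS(a_i)+B\subseteq S(o)+B.$$
Thus $\mathrm{dep}(h_ox)\subseteq S(x)+B$ for every $x\in o$.

By the Block Lemma the maps $h_o$ combine into one $h\in H$. Since $eh$ is an automorphism of $C$, the map $h(eh)^{-1}e$ retracts $Z$ onto $h(C)$, and $h$ is an isomorphism from $C$ onto this induced substructure. So $h(C)$ is another core over $X$. An isomorphism over $X$ preserves supports, so $S(hx)=S(x)$. Taking $X_{t+1}=h(C)$ gives (3). ❑

**Proof:** (Theorem 1) Suppose $Y_T$ contains $\mathtt{Goal}$ and $\log|Y_T|\le d^2/(8k^2)$. Then $s\le d/(4k^2)$. Since $k\ge2$,

$$(2k+1)s\le(k^2+k+1)s\le d/2\le d-1. \tag{4}$$

Take the minimal run of Lemma 9. By Lemma 3, $X_T$ contains $\mathtt{Goal}$. For each element $x$ of each $\mathrm{Step}(X_t)$, the space $\mathrm{dep}(x)$ has dimension at most $ks$ modulo $B$. By (4), any $k$ such spaces span a space of dimension at most $d-1$.

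Let $M\supseteq D_{d-1,d-1}$ be a model of $R$ without $\mathtt{Goal}$. For each rule, fix total Skolem functions on $M$ that return a witness whenever the antecedent holds.

Let $\phi$ be an injective linear map from a subspace of $V$ to $\mathbb F_2^{d-1}$. We define $\hat\phi(x)\in M$ whenever the domain of $\phi$ contains $\mathrm{dep}(x)$. On vectors, $\hat\phi$ is $\phi$. On the path it is the identity. If $x$ is created by a trigger with entries $\bar a$, then $\hat\phi(x)$ is the value of the corresponding Skolem function at $\hat\phi(\bar a)$. Note that $\hat\phi(x)$ depends only on the restriction of $\phi$ to $\mathrm{dep}(x)$.

We claim that every $\hat\phi$ preserves every fact of $X_0$ and of the structures $\mathrm{Step}(X_t)$ on whose arguments it is defined. We use induction on the order in which facts are derived. Database facts are preserved because $\phi$ is linear and injective.

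Any other fact $P(\bar x)$ comes from a rule whose antecedent holds of a tuple $\bar a$ by earlier facts. The space $W=\sum_i\mathrm{dep}(a_i)$ contains $\sum_i\mathrm{dep}(x_i)$ and has dimension at most $d-1$. Restrict $\phi$ to $\sum_i\mathrm{dep}(x_i)$ and extend the restriction injectively to $W$. This does not change $\hat\phi(\bar x)$. By induction, the antecedent now holds of $\hat\phi(\bar a)$ in $M$. The conclusion therefore holds with the Skolem witnesses, and it includes $P(\hat\phi(\bar x))$.

Applying the claim to $\mathtt{Goal}$ contradicts the choice of $M$. ❑ (Theorem 1)

## 5. SMALL UNIVERSAL MODELS CANNOT COUNT

A procedure might proceed depth-first, or delete old elements that have become redundant. To cover such procedures we bound the final model itself. Let $K_{m,\ell}$ consist of $m$ elements satisfying $\mathtt{Vertex}$ and a disjoint path of length $\ell$, with a fact $\mathtt{Diff}(x,y)$ for each pair of distinct elements.

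**Theorem 2:** (Universal Model Size Theorem) Let $R$ have width $k$ and let $m$ be sufficiently large. Suppose that $K_{m,\ell}\nvdash_R\mathtt{Goal}$, but $K_{m',\ell}\vdash_R\mathtt{Goal}$ for some $m'$. Then every universal model of $K_{m,\ell}$ has at least $2^{(m/4)^{1/3}/k}$ elements.

We give two applications before the proof. Both compare $K_{m,m}$ with $K_{m+1,m}$. In the first, $\mathtt{Diff}$ is read as built-in disequality.

**Corollary 2:** Even with built-in disequality on database constants, a rule set expressing "the number of vertices exceeds $\ell(D)$" has only universal models of size $2^{\Omega(n^{1/3})}$ on some databases with $n$ elements, for arbitrarily large $n$.

For the second, let $\bar\vartheta(D)$ be the strict vector chromatic number of the graph that $\mathtt{Diff}$ defines on the vertices, or $\infty$ if there is a loop. This is the Lovász number of the complementary graph [Karger et al., 1998]. It is monotone under homomorphisms, equals $m$ on an $m$-clique, and can be approximated in polynomial time [Grötschel et al., 1981]. Its use against monotone computation is due to [Tardos, 1988].

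**Corollary 3:** A polynomial-time algorithm distinguishes the databases with $\bar\vartheta(D)\le\ell(D)$ from those with $\ell(D)$ finite and $\bar\vartheta(D)\ge\ell(D)+1$. The lower bound of Corollary 2 holds for every set of existential rules that entails $\mathtt{Goal}$ in the second case and not in the first.

To prove the theorem we stretch a small universal model to a model with infinitely many vertices. Suppose that $K_{m,\ell}$ has a universal model below the stated size. Let $C$ be its core over $K_{m,\ell}$. This is again a universal model, and it does not contain $\mathtt{Goal}$. Put
$$N=|C|,\qquad s=\lfloor\log N\rfloor,\qquad p=ks.$$
Then $p^3\le m/4$.

Let $M$ be the set of vertices. Renaming the vertices of $C$ gives another model containing $K_{m,\ell}$. By universality and Lemma 2, every permutation of $M$ therefore extends to an automorphism of $C$ fixing the path.

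Let $G$ be a minimal group of such automorphisms that induces the alternating group $\mathrm{Alt}(M)$. Let $L$ be the kernel of its action on $M$. A maximal subgroup not containing $L$ would still induce $\mathrm{Alt}(M)$. So $L$ lies in the Frattini subgroup of $G$ and is nilpotent.

We use the following consequence of [Dixon and Mortimer, 1996, Theorem 5.2A]. If $m$ is large, $1\le r\le m/4$, and a subgroup of $\mathrm{Alt}(M)$ has index less than $\binom mr$, then for some set $S$ with $|S|<r$ it preserves $S$ and contains $\mathrm{Alt}(M\setminus S)$.

The stabilizer of an element $c\in C$ induces a subgroup of index at most $N<\binom m{s+1}$. Let $S(c)$ be the resulting set, so that $|S(c)|\le s$. It is the complement of that subgroup's largest orbit, and hence $S(gc)=gS(c)$ for $g\in G$. For a vertex $v$ we have $S(v)=\{v\}$, and for a path element the set is empty. For $T\subseteq M$, write
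$$C_T=\{c\in C: S(c)\subseteq T\}.$$

**Lemma 10:** If a permutation group of degree at most $N$ has a transitive nilpotent normal subgroup, then each of its composition factors has order at most $N^{1+\log N}$.

**Proof:** Use induction on the degree, the case of degree one being trivial. If the group is primitive, the center of the nilpotent subgroup is a regular abelian normal subgroup $A$. The group then has order at most $|A|\,|\mathrm{Aut}(A)|\le N^{1+\log N}$.

Otherwise take a nontrivial system of imprimitivity. The action on the parts satisfies the hypothesis, as does the action of the stabilizer of a part on that part. The kernel of the first action is a subdirect product of normal subgroups of groups of the second kind. So every composition factor already occurs in smaller degree. ❑

**Lemma 11:** If $|T|\le m/2$, then the members of $G$ that fix $C_T$ pointwise induce all of $\mathrm{Alt}(M\setminus T)$.

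**Proof:** Let $J$ be the preimage of $\mathrm{Alt}(M\setminus T)$ in $G$. It preserves $C_T$. For each $c\in C_T$, the stabilizer $J_c$ induces all of $\mathrm{Alt}(M\setminus T)$, so $J=LJ_c$. Thus $L$ is transitive on each orbit of $J$ in $C_T$. By Lemma 10, the action of $J$ on $C_T$ has composition factors of order $2^{O(m^{2/3})}$. For large $m$ it cannot have $\mathrm{Alt}(M\setminus T)$ as a quotient. Its kernel therefore induces a nontrivial normal subgroup of that simple group. ❑

In particular, while fixing $C_T$ pointwise, we can move any $p$ or fewer vertices outside $T$ to arbitrary distinct places outside $T$.

Fix a set $P$ of $p$ vertices. A *base* is a set $B\subseteq M\setminus P$ of at most $p^3$ vertices. Note that $|P\cup B|\le m/2$.

**Definition 9.** For $S\subseteq P$, a *$B$-map on $S$* is the restriction to $C_{S\cup B}$ of some $g\in G$ that fixes $C_B$ pointwise and satisfies $g(S)\subseteq P$.

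Such a map is a bijection onto $C_{g(S)\cup B}$ that preserves and reflects facts. Composites and inverses of $B$-maps are $B$-maps. A $B$-map restricts to a $B'$-map for each $B'\subseteq B$.

The next lemma joins compatible maps by parking one vertex at a time in the base. The idea of moving a point into the base is borrowed from proofs of higher amalgamation over models in stability theory; see [Hrushovski, 2012].

**Lemma 12:** (Gluing Lemma) Let $S\subseteq P$ and let $\sigma:S\to P$ be injective. For each $a\in S$, let $g_a$ be a $B$-map on $S\setminus\{a\}$ that agrees with $\sigma$ on those vertices. Suppose that any two of these maps agree on their common domain. If $B'\subseteq B$ and $|B\setminus B'|\ge|S|$, then some $B'$-map on $S$ induces $\sigma$ and agrees with each $g_a$ on $C_{(S\setminus\{a\})\cup B'}$.

**Proof:** Regard each $g_a$ as a member of $G$. By Lemma 11, some $g\in G$ fixes $C_B$ pointwise and induces $\sigma$. We correct $g$ for each $a\in S$ in turn, giving up one vertex of $B\setminus B'$ each time.

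Let $A$ be the current base, and suppose that $g$ agrees over this base with $g_{a'}$ for all earlier $a'$. Put $h=g^{-1}g_a$. Then $h$ fixes the vertices of $(S\setminus\{a\})\cup A$. For each earlier $a'$ it also fixes $C_{(S\setminus\{a,a'\})\cup A}$ pointwise, since $g$, $g_{a'}$ and $g_a$ all agree there.

Choose $b\in A\setminus B'$ and put $A'=A\setminus\{b\}$. By Lemma 11, some $u\in G$ fixes $C_{(S\setminus\{a\})\cup A'}$ pointwise and sends $a$ to $b$. Define

$$g'=g\,u^{-1}hu. \tag{5}$$

The set $C_{(S\setminus\{a\})\cup A'}$ is preserved by $h$ and fixed pointwise by $u$. So $g'=gh=g_a$ on it. For an earlier $a'$, the map $u$ sends $C_{(S\setminus\{a'\})\cup A'}$ into $C_{(S\setminus\{a,a'\})\cup A}$, where $h$ is the identity. So $g'=g$ on that set. Finally, $g'(a)=g(a)$ because $h(b)=b$. Continue with $g'$ and $A'$. ❑

**Proof:** (Theorem 2) Let $\Omega$ be an infinite set. For each $X\subseteq\Omega$ with $|X|\le p$, choose an injection $\lambda_X:X\to P$. We first construct a base $B$ and, for all such $X$ and all $Y\subseteq X$, a $B$-map $f_{YX}$ on $\lambda_Y(Y)$ inducing $\lambda_X\lambda_Y^{-1}$, such that

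$$f_{YX}\,f_{ZY}=f_{ZX}\qquad(Z\subseteq Y\subseteq X). \tag{6}$$

Start with a base of size $p^3$, and let $f_{\emptyset X}$ and $f_{XX}$ be identities. Proceed by induction on $|X|$, and then on $|Y|$.

For nonempty $Y\subsetneq X$ and $y\in Y$, the map $f_{Y\setminus\{y\},X}\,f_{Y\setminus\{y\},Y}^{-1}$ is already defined. By earlier instances of (6), the maps for distinct $y$ and $y'$ both restrict to $f_{Y\setminus\{y,y'\},X}\,f_{Y\setminus\{y,y'\},Y}^{-1}$ on their common domain. The Gluing Lemma joins these maps into $f_{YX}$. Equation (6) follows, since each proper subset of $Y$ lies in some $Y\setminus\{y\}$.

We give up the same $p$ base vertices for all pairs $(X,Y)$ of the same sizes. There are fewer than $p^2$ pairs of sizes, so the initial base suffices. Let $B$ be the base that remains.

Now define a structure $C^\infty$. Its elements are the pairs $(Y,c)$ with $Y\subseteq\Omega$, $|Y|\le s$, $c\in C$ and $S(c)\setminus B=\lambda_Y(Y)$. For $|X|\le p$, the *chart*
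$$\chi_X(Y,c)=f_{YX}(c)$$
is a bijection from the elements with $Y\subseteq X$ onto $C_{\lambda_X(X)\cup B}$. A fact holds in $C^\infty$ if some chart sends it to a fact of $C$. By (6), $\chi_{X'}=f_{XX'}\chi_X$ on the domain of $\chi_X$ whenever $X\subseteq X'$. So all charts defined on a tuple give the same facts as the smallest such chart.

We check that $C^\infty$ is a model of $R$. Take a trigger with $j$ entries, and let $X$ be the union of their first components. Then $|X|\le js$. Extend $X$ to a set $X'$ of size $p$, so that $\chi_{X'}$ has image $C_{P\cup B}$. This chart sends the trigger to a trigger of $C$ with entries in $C_T$, where $T=\lambda_{X'}(X)\cup B$.

That trigger has a witness in $C$. The sets $S(c)$, for $c$ in the witness, contain at most $(k-j)s$ vertices in total. The set $P\setminus T$ has at least that many vertices. By Lemma 11 we can move the witness into $C_{P\cup B}$ while fixing the trigger. Its preimage under $\chi_{X'}$ is a witness in $C^\infty$.

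Identify $\omega\in\Omega$ with $(\{\omega\},\lambda_{\{\omega\}}(\omega))$, and identify each path element $c$ with $(\emptyset,c)$. Charts send distinct members of $\Omega$ to distinct vertices, and they fix the path. Hence $C^\infty$ contains $K_{m',\ell}$ for every $m'$. It does not contain $\mathtt{Goal}$, contrary to the hypothesis. ❑ (Theorem 2)

## 6. OPEN PROBLEMS

Theorem 1 concerns an exact polynomial-time query, but assumes evaluation in rounds. Theorem 2 allows any evaluation, but its applications use either built-in disequality or a gap problem. Does every rule set for the degree query require superpolynomial universal models? An analogue of the Gluing Lemma for vector spaces would be a natural first step. Alternatively, a polynomial-time algorithm that compares $\bar\vartheta$ exactly with an integer would make $\ell(D)<\bar\vartheta(D)$ a tractable query, closed under homomorphisms, that requires exponential universal models.

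We also do not know whether unsolvability of linear equations over a finite field can be expressed with a polynomially bounded chase. More generally, is there any finite-domain constraint satisfaction problem that polynomial bottom-up evaluation can solve and datalog cannot?
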